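# Sharp Wasserstein posterior contraction in deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the general contraction theorem of Rousseau and Scricciolo for deconvolution with ordinary smooth noise of order $\beta$. Our theorem covers every $W_p$ and every dimension $d$, needs no entropy condition, and is sharp up to constants when $p\ne\beta d$. We determine the minimax $W_p$ rate when $2p\ne 2\beta d+d$, and prove that a posterior attains it adaptively, with no logarithmic loss, for every $\beta>0$. We also show that the Dirichlet process prior attains the $W_1$ rate $(\log n/n)^{1/5}$ under Laplace noise, for an arbitrary mixing measure on a compact interval.

## 1. Results

We observe $Y_i=X_i+\varepsilon_i\in\mathbb R^d$, $i\le n$. The $X_i$ are i.i.d. with unknown law $\mu_0$. The errors are independent of them and have i.i.d. coordinates with a known density $\kappa$, ordinary smooth of order $\beta$.

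### 1.1 Best previous results

**General contraction.** For $d=1$, Rousseau and Scricciolo ([RS21, Theorem 3.1], [RS24]) assume the prior mass, remaining mass and entropy conditions of [GGV] at a rate $\epsilon_n$, and a bias condition of order $\alpha$. They obtain the $W_1$ rate
$$(\epsilon_n\log n)^{(\alpha+1)/(\alpha+(\beta\vee1))}.$$
For Laplace noise and a Dirichlet mixture of normals, this is minimax up to logarithms. For $\beta<1$ it loses a power of $n$, and [RS21] leaves open whether a posterior attains $n^{-(\alpha+1)/(2\alpha+(2\beta\vee1)+1)}$. Bariletto, Le, Rinaldo and Ho [BLRH] prove a logarithm-free $W_1$ inversion inequality for compactly supported measures, with $\alpha=0$, when a differential operator inverts the noise.

**Minimax rates.** For $d=1$, $\alpha=0$ and $\beta>1/2$, Dedecker, Fischer and Michel [DFM] bound the minimax value of $E W_p^p$ above by $n^{-p/(2p+2\beta-1)}$ and below by $n^{-p/(2\beta+1)}\vee n^{-1/2}$. These bounds agree only for $p=1$. For $d\ge2$, [RS24] states the $W_1$ rate $n^{-1/(2\beta d+1)}$, using an asserted equivalence between $W_1$ and its max-sliced version. Theorem 3 below shows that this rate is not attainable. Scricciolo [S26] obtains multivariate $W_1$ rates when the signal is a product measure.

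**The Dirichlet process.** For Laplace noise, $d=1$ and a Dirichlet process prior on the mixing measure itself, [GV] and [S18] give the $W_1$ rate $n^{-1/8}$, and [RS21] gives $n^{-3/16}$, all up to logarithms. Whether this prior attains $n^{-1/5}$ is raised in [RS21, §3.1].

### 1.2 Notation and assumptions

Fix $p\ge1$ and put
$$B=\beta d,\qquad w(x)=(1+|x|)^p,\qquad k=\kappa^{\otimes d},\qquad f_\mu=k*\mu .$$
Let $P_\mu$ be the law with density $f_\mu$, and $\mathbb P_n$ the empirical measure of $Y=(Y_1,\dots,Y_n)$. We write $\|\cdot\|$ for the $L^1$ or total variation norm. Constants implicit in $\lesssim$ do not depend on $n$, on the scale, or on the measures involved.

All upper bounds use the Fourier condition of [RS21]:

**(N)** $\hat\kappa$ has no zeros, and $r=1/\hat\kappa$ is $C^1$ with $|r^{(l)}(t)|\lesssim(1+|t|)^{\beta-l}$ for $l=0,1$.

We work in either of two settings.

**(C)** $\mathcal X=[-1,1]^d$, and $\Theta$ is the set of all probability measures on $\mathcal X$.

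**(M)** $\mathcal X=\mathbb R^d$, and $\Theta=\{\mu:\int|x|^qd\mu\le A\}$, where $q>2p+d$, $A\ge d^{q/2}$, and $\kappa$ has a finite $q$th moment.

Theorems 3 and 4 use a converse condition.

**(U)** $|\hat\kappa(t)|\lesssim(1+|t|)^{-\beta}$. The density $\kappa$ is smooth off $0$, and $|\kappa^{(l)}(y)|\le C_l\kappa(y)$ for all $l$ and $|y|\ge1$. Either $\kappa$ is bounded away from zero on compact sets (*two-sided*), or it is positive on $(0,\infty)$ and zero elsewhere (*one-sided*).

Conditions (N) and (U) hold for gamma densities of any shape $\beta>0$. They also hold for the Laplace density and the Linnik densities with $1<\beta<2$, which are two-sided. Indeed, for a scale mixture of Laplace densities, $|\kappa^{(l)}(y)|/\kappa(y)$ is nonincreasing in $|y|$.

For a function $\psi$ on $\mathbb R^d$, write $\psi_j=2^{jd}\psi(2^j\cdot)$. Fix a tensor product $K$ of real Schwartz functions with $\hat K=1$ on $[-1,1]^d$. For $\alpha\ge0$ and $L\ge1$ define
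$$e_j(\mu)=\|\mu-K_j*\mu\|,\qquad \mathcal B^\alpha(L)=\{\mu:\ e_j(\mu)\le L2^{-j\alpha}\text{ for all }j\ge0\}.$$
For $\alpha>0$ this is an $L^1$ Nikol'skii ball. For $\alpha=0$ and $L\ge1+\|K\|$ it contains every probability measure.

Our rates are expressed through
$$\Lambda_\gamma(\epsilon)=\begin{cases}\epsilon^{(\alpha+p)/(\alpha+\gamma)},&\gamma>p,\\ \epsilon\log(e/\epsilon),&\gamma=p,\\ \epsilon,&\gamma<p,\end{cases}\qquad\qquad \rho_n=\Lambda_{B+d/2}(n^{-1/2}).$$

Finally, let $\mathcal K(\mu_0,\epsilon)$ be the set of $\mu$ for which both $P_{\mu_0}\log(f_{\mu_0}/f_\mu)$ and $P_{\mu_0}\log^2(f_{\mu_0}/f_\mu)$ are at most $\epsilon^2$. The inequalities $\log x\le x-1$ and $\log^2x\le(x-1)^2/x$ give
$$D(\mu_0,\mu):=\int\frac{(f_{\mu_0}-f_\mu)^2}{f_\mu}\le\epsilon^2\quad\Longrightarrow\quad\mu\in\mathcal K(\mu_0,\epsilon).\tag{1}$$

### 1.3 What is new

**Theorem 1 (general contraction).** *Assume (N), and (C) or (M). Let $\epsilon_n\to0$ with $n\epsilon_n^2\to\infty$. Let $\mu_0\in\Theta\cap\mathcal B^\alpha(L)$, possibly depending on $n$. Let $\Pi_n$ be priors on the probability measures on $\mathcal X$ such that, for some $c>0$,*
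$$\Pi_n(\mathcal K(\mu_0,\epsilon_n))\gtrsim e^{-cn\epsilon_n^2},\qquad \Pi_n(\mathcal P_n^c)\lesssim e^{-(c+4)n\epsilon_n^2},$$
*where*
$$\mathcal P_n=\Big\{\mu\in\mathcal B^\alpha(L):\int w\,\mathbf 1\{w>1/\epsilon_n\}\,d\mu\le L\epsilon_n\Big\}.$$
*Then, for some $M$ depending only on the constants in the assumptions,*
$$E_{\mu_0}\Pi_n\big(W_p^p(\mu,\mu_0)>M\{\Lambda_B(\epsilon_n)+\rho_n\}\mid Y\big)\to0 .$$
*The term $\rho_n$ can be omitted if the posterior of $f_\mu$ contracts in $L^1$ at rate $\epsilon_n$. By [GGV], this holds under the entropy condition of [RS21].*

For $d=p=1$, this removes the logarithm from the rate of [RS21] whenever $\beta\ne1$, and recovers that rate when $\beta=1$. Dropping the entropy condition costs only the term $\rho_n$, identified below as the minimax rate. In setting (C) with $\alpha=0$, the prior mass condition is the only hypothesis on the prior.

The bias condition of [RS21] implies membership in some $\mathcal B^\alpha(L)$. It says that smoothing the distribution function with a band-limited kernel at bandwidth $2^{-j}$ has $L^1$ error $O(2^{-j(\alpha+1)})$. By Bernstein's inequality for band-limited functions, successive smoothed densities then differ by $O(2^{-j\alpha})$ in $L^1$. Summing gives $e_j(\mu)\lesssim2^{-j\alpha}$.

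Our assumptions in (M) are stronger than the first moments assumed in [RS21], but first moments alone do not suffice. The point-mass prior at $\mu_n=(1-n^{-2})\mu_0+n^{-2}\delta_{n^3}$ satisfies all three conditions of [GGV], by (1), while $W_1(\mu_n,\mu_0)\to\infty$.

**Theorem 2 (an adaptive posterior for every $\beta>0$).** *Assume (N), and (C) or (M). There are priors $\Pi_n$ with full support in $\Theta$, not depending on $\alpha$ or $L$, such that for all $\alpha\ge0$ and $L\ge1$,*
$$\sup_{\mu_0\in\Theta\cap\mathcal B^\alpha(L)}E_{\mu_0}\int W_p^p(\mu,\mu_0)\,\Pi_n(d\mu\mid Y)\le C_{\alpha,L}\,\rho_n .$$
*The posterior mean satisfies the same risk bound.*

**Theorem 3 (optimality).** *Assume (N), (U), and (C) or (M). Let $\alpha\ge0$ and let $L$ be large enough.*

*(a) If $2p\ne2\beta d+d$, then*
$$\inf_{\hat\mu}\sup_{\mu_0\in\Theta\cap\mathcal B^\alpha(L)}E_{\mu_0}W_p^p(\hat\mu,\mu_0)\asymp\rho_n= n^{-\frac{\alpha+p}{2\alpha+2\beta d+d}}\vee n^{-1/2}.$$
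*If $2p=2\beta d+d$, the minimax risk lies between multiples of $n^{-1/2}$ and $n^{-1/2}\log n$.*

*(b) If $p\ne\beta d$, the term $\Lambda_B(\epsilon_n)$ in Theorem 1 cannot be replaced by a smaller order, even under the entropy condition.*

For $d=p=1$, Theorem 2 attains the rate left open in [RS21], with a logarithm only at $\beta=1/2$. Theorem 3 closes the polynomial gap in [DFM]. For example, the $W_2$ rate under univariate Laplace noise improves from $n^{-1/7}$ to the optimal $n^{-1/5}$.

**Theorem 4 (Dirichlet process).** *Assume (C), (N) and two-sided (U), with $\beta>1/2$. Let $\Pi$ be a Dirichlet process whose finite base measure $H$ on $\mathcal X$ has a density bounded away from zero. For $1\le p<\beta d$ there is $M$ such that*
$$\sup_{\mu_0\in\Theta}E_{\mu_0}\Pi\Big(W_p(\mu,\mu_0)>Mn^{-\frac1{d(2\beta+1)}}(\log n)^{\frac1{2\beta+1}}\ \Big|\ Y\Big)\to0 .$$
*For $p=\beta d$ the same holds with an extra factor $(\log n)^{1/p}$.*

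This is minimax up to logarithms. For univariate Laplace noise the $W_1$ rate is $(\log n/n)^{1/5}$, which answers the question in [RS21].

**Limitations.** The priors in Theorem 2 come from a fixed-point principle, depend on $n$, and are not explicit. We do not determine the logarithmic factor when $2p=2\beta d+d$, nor whether the Dirichlet process is optimal when $p>\beta d$.

## 2. A multiscale inversion inequality

Let $U_1,U_2,\dots$ be independent and uniform on $[-1,1]^d$, and let $\varphi$ be the density of $\sum_{i\ge1}2^{-i}U_i$. It is a tensor product supported in $[-1,1]^d$. It is smooth, because its Fourier transform is an infinite product of sinc functions and decays faster than any power. If $\chi_j$ is the density of $2^{-j-1}U_1$, then $\varphi_j=\chi_j*\varphi_{j+1}$.

The first lemma is a smooth analogue of the dyadic transport bounds in [FG]. Its proof uses maximal coupling in the manner of [Gr].

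**Lemma 1.** *If $\mu,\nu$ are probability measures with finite $p$th moments and $\sigma=\mu-\nu$, then*
$$W_p^p(\mu,\nu)\lesssim\int w\,|\varphi_0*\sigma|+\sum_{j\ge1}2^{-jp}\|\varphi_j*\sigma\| .$$

*Proof.* Fix $J$. Take $X\sim\mu$ independent of the $U_i$, and put $Z_j=X+\sum_{i>j}2^{-i}U_i$. Then $Z_{J+1},Z_J,\dots,Z_0$ is a Markov chain whose step into $Z_j$ has density $\chi_j$. Also $|Z_j-X|\le\sqrt d\,2^{-j}$.

Put $a_{J+1}=\varphi_{J+1}*\mu$, and $a_j=(\varphi_j*\sigma)_+$ for $j\le J$. Since $a_{j+1}\ge(\varphi_{j+1}*\sigma)_+$, we have $\chi_j*a_{j+1}\ge a_j$. If the chain is alive on reaching $Z_j$, kill it there with probability
$$1-\frac{a_j(Z_j)}{(\chi_j*a_{j+1})(Z_j)}.$$
By induction, $Z_j$ has sub-density $a_j$ on the event of surviving step $j$. It has sub-density $b_j=\chi_j*a_{j+1}-a_j$ on the event of being killed at step $j$.

Do the same for $\nu$, with $a'_{J+1}=\varphi_{J+1}*\nu$ and $a'_j=(\varphi_j*\sigma)_-$. Since $a_j-a'_j=\varphi_j*\sigma$ for all $j\le J+1$, we get $b_j=b'_j$. The parts of $\mu$ and $\nu$ killed at step $j$ can therefore be coupled by gluing along the killing position. This costs at most $(2\sqrt d\,2^{-j})^p\|a_{j+1}\|$.

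The parts that survive step $0$ have equal mass, and any coupling of them costs at most $C\int w(a_0+a_0')=C\int w|\varphi_0*\sigma|$. Summing gives the claimed bound plus $C2^{-Jp}$. Let $J\to\infty$. ∎

Define real functions $v_j,u_j$ by $\hat v_j=\hat\varphi_j/\hat k$ and $\hat u_j=\hat K_j/\hat k$. Fix $0<\delta<\min(1,2\beta,2/d)$.

**Lemma 2.** *Under (N), for $v\in\{v_j,u_j\}$,*
$$\int v(x)^2\prod_{i=1}^d(1+2^j|x_i|)^{1+\delta}dx\lesssim2^{j(2B+d)},\qquad\|v\|\lesssim2^{jB}.$$
*In setting (M), also $\int(1+|x|)^qv_0^2<\infty$ and $\int w|v_0|<\infty$.*

*Proof.* In each pair, the second bound follows from the first by Cauchy–Schwarz. By the product structure it suffices to prove the first bounds for $d=1$.

Take a smooth dyadic partition of unity $(\eta_i)_{i\ge0}$, with $1+|t|\asymp2^i$ on the support of $\eta_i$ and $|\eta_i'|\lesssim2^{-i}$. Write $v=\sum_ig_i$, where $\hat g_i=\eta_i\hat v$. By (N) and the rapid decay of $\hat\varphi$, $\hat K$ and their derivatives,
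$$|\hat g_i|+2^i|\hat g_i'|\lesssim c_i:=2^{i\beta}(1+2^{i-j})^{-\beta-1}.$$
Plancherel's theorem gives $\int|g_i|^2(1+2^i|x|)^2\lesssim2^ic_i^2$. Hence the norm of $v$ in $L^2((1+2^j|x|)^{1+\delta}dx)$ is at most a constant times
$$\sum_{i\le j}2^{(j-i)(1+\delta)/2}\,2^{i(\beta+1/2)}+\sum_{i>j}2^{i(\beta+1/2)}\,2^{-(i-j)(\beta+1)}\lesssim2^{j(\beta+1/2)},$$
where we used $\delta<2\beta$.

In (M), $\hat\kappa$ has $m=\lfloor q\rfloor$ bounded derivatives. The first $m$ derivatives of $r$ therefore grow at most polynomially. Thus $\hat v_0$ lies in the Sobolev space $H^m$, and $2m\ge q$. ∎

Let $\Omega=[-2,2]^d$ in (C) and $\Omega=\mathbb R^d$ in (M). For a finite signed measure $\tau$, define
$$T_j(\tau)=\int_\Omega\big(|v_j*\tau|+|u_j*\tau|\big),\qquad T_*(\tau)=\int_\Omega w\,|v_0*\tau| .$$
Lemma 2 gives
$$T_j(\tau)\lesssim2^{jB}\|\tau\|.\tag{2}$$

**Proposition 3.** *Let $\mu,\nu$ be probability measures on $\mathcal X$ with finite $p$th moments, and let $\tau=P_\mu-P_\nu$. For every $J\ge0$,*
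$$W_p^p(\mu,\nu)\lesssim T_*(\tau)+\sum_{j=0}^J2^{-jp}T_j(\tau)+2^{-Jp}\{e_J(\mu)+e_J(\nu)\}.\tag{3}$$

*Proof.* With $\sigma=\mu-\nu$, we have $v_j*\tau=\varphi_j*\sigma$, which vanishes outside $\Omega$, and $u_j*\tau=K_j*\sigma$. Apply Lemma 1, and for $j>J$ use
$$\|\varphi_j*\sigma\|\le|\sigma|(\Omega)\le T_J(\tau)+e_J(\mu)+e_J(\nu).\qquad∎$$

Let $J_\gamma(\epsilon)$ be the least $J\ge0$ with $2^{-J\alpha}\le2^{J\gamma}\epsilon$. Summing a geometric series gives, for $\gamma>0$ and $0<\epsilon\le2$,
$$\epsilon\sum_{j\le J_\gamma(\epsilon)}2^{j(\gamma-p)}\lesssim\Lambda_\gamma(\epsilon).\tag{4}$$

In particular, (2)–(4) give the following inversion inequality, where $d_H$ is the Hellinger distance:
$$W_p^p(\mu,\nu)\lesssim\Lambda_B\big(d_H(f_\mu,f_\nu)\big),\qquad\mu,\nu\in\Theta\cap\mathcal B^\alpha(L).$$
Here we used $T_*\lesssim T_0$ in (C), and $T_*(\tau)\lesssim\int w\,d|\tau|\lesssim d_H(f_\mu,f_\nu)$ in (M). In (C), the $L^1$ distance may replace $d_H$.

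The next lemma controls the sampling error at all scales at once, without logarithmic loss. Put $s_j=2^{j(B+d/2)}n^{-1/2}$.

**Lemma 4.** *There is $C_0$ such that*
$$\zeta(\mu):=T_*(\mathbb P_n-P_\mu)+\sup_{j\ge0}\big(T_j(\mathbb P_n-P_\mu)-C_0s_j\big)_+$$
*satisfies $\sup_{\mu\in\Theta}E_\mu\zeta(\mu)\lesssim n^{-1/2}$.*

*Proof.* Pointwise, $E_\mu|v*(\mathbb P_n-P_\mu)|\le n^{-1/2}(v^2*P_\mu)^{1/2}$. If $a>0$ satisfies $a(x+y)\le a(x)a(y)$ and $b\ge0$, Cauchy–Schwarz gives
$$\Big(\int_\Omega b\,(v^2*P_\mu)^{1/2}\Big)^2\le\int_\Omega\frac{b^2}a\cdot\int av^2\cdot\int a\,dP_\mu .$$
We take $b=1$ for $T_j$ and $b=w$ for $T_*$. In (C), take $a=1$. In (M), take $a=\prod_i(1+|x_i|)^{1+\delta}$ for $T_j$ and $a=(1+|x|)^q$ for $T_*$, noting that $d(1+\delta)<q$. Lemma 2 then yields
$$E_\mu T_*(\mathbb P_n-P_\mu)\lesssim n^{-1/2},\qquad E_\mu T_j(\mathbb P_n-P_\mu)\le C_0s_j/2$$
for a suitable $C_0$.

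By (2), changing one observation changes $T_j(\mathbb P_n-P_\mu)$ by $O(2^{jB}/n)$. The bounded differences inequality gives, for $t\ge0$,
$$P_\mu^n\big(T_j(\mathbb P_n-P_\mu)>C_0s_j+t\big)\le\exp\big(-c'2^{jd}-c'n2^{-2jB}t^2\big).$$
Integrating in $t$ and summing in $j$ bounds the expected supremum by $Cn^{-1/2}\sum_j2^{jB}e^{-c'2^{jd}}\lesssim n^{-1/2}$. ∎

## 3. Proof of Theorem 1

As in [GN], we obtain tests from concentration inequalities. Write $P_0=P_{\mu_0}$, and put $c_0=(1+\sqrt d)^p$ and $w_n=w\wedge(c_0/\epsilon_n)$. Let $\tilde T$ be $T_*$ with $w$ replaced by $w_n$.

Let $\mathcal E_n$ be the event $\{\zeta(\mu_0)\le\epsilon_n\}$. In (M), intersect it with $\{\mathbb P_nw_n^2\le A_1\}$, where $A_1=1+\sup_{\mu\in\Theta} P_\mu w^2$. Then $P_0^n(\mathcal E_n)\to1$. This follows from Lemma 4 and, in (M), from $\operatorname{Var}(\mathbb P_nw_n^2)\lesssim1/(n\epsilon_n^2)$.

For a large constant $R$, call $\mu$ *bad* if one of the following holds. Cases (ii) and (iii) are used only in (M).

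- (i) $T_j(P_\mu-P_0)>C_0s_j+R2^{jB}\epsilon_n$ for some $j$.
- (ii) $P_\mu w_n^2>R$.
- (iii) $P_\mu w_n^2\le R$ and $\tilde T(P_\mu-P_0)>R\epsilon_n$.

We claim that, with $c'>0$ independent of $R$, $n$ and $\mu$,
$$P_\mu^n(\mathcal E_n)\le e^{-c'Rn\epsilon_n^2}\qquad\text{for every bad }\mu.\tag{5}$$
Write $\tau=P_\mu-P_0$.

In case (i), set
$$g(y)=\int_\Omega\big[v_j(x-y)\operatorname{sgn}(v_j*\tau)(x)+u_j(x-y)\operatorname{sgn}(u_j*\tau)(x)\big]dx .$$
Then $\|g\|_\infty\lesssim2^{jB}$, $\tau g=T_j(\tau)$, and $(\mathbb P_n-P_0)g\le T_j(\mathbb P_n-P_0)$. On $\mathcal E_n$ we therefore have $(P_\mu-\mathbb P_n)g\ge(R-1)2^{jB}\epsilon_n$. Hoeffding's inequality gives (5).

In case (ii), with $R\ge2A_1$, the event $\mathcal E_n$ implies $\mathbb P_nw_n^2\le\frac12P_\mu w_n^2$. Since $0\le w_n^2\le c_0^2\epsilon_n^{-2}$, the multiplicative Chernoff bound gives (5).

In case (iii), set $g(y)=\int w_n(x)v_0(x-y)\operatorname{sgn}(v_0*\tau)(x)\,dx$. Since $w_n(x)\le w_n(y)w(x-y)$, Lemma 2 gives $|g|\lesssim w_n$. Thus $P_\mu g^2\lesssim R$ and $\|g\|_\infty\lesssim1/\epsilon_n$. On $\mathcal E_n$ we have $(P_\mu-\mathbb P_n)g\ge(R-1)\epsilon_n$, and Bernstein's inequality gives (5).

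By [GGV, Lemma 8.1], with $P_0^n$-probability at least $1-1/(n\epsilon_n^2)$,
$$\int\prod_i\frac{f_\mu}{f_{\mu_0}}(Y_i)\,\Pi_n(d\mu)\ge\Pi_n(\mathcal K(\mu_0,\epsilon_n))\,e^{-2n\epsilon_n^2}.$$
By Fubini's theorem and (5), the expected posterior mass of the measures that are bad or lie outside $\mathcal P_n$ is at most
$$o(1)+Ce^{(c+2)n\epsilon_n^2}\big(e^{-c'Rn\epsilon_n^2}+e^{-(c+4)n\epsilon_n^2}\big).$$
This tends to zero when $R$ is large.

Now let $\mu\in\mathcal P_n$ not be bad. We check that $T_*(\tau)\lesssim\epsilon_n$. In (C), this follows from $T_*\lesssim T_0$. In (M), for $z\in[-1,1]^d$,
$$(w-w_n)(x+z)\le c_0\,w(x)\mathbf 1\{w(x)>1/\epsilon_n\}.$$
Since $|v_0*\tau|\le\varphi_0*(\mu+\mu_0)$ and $\int w^2d\mu_0\lesssim1$, it follows that
$$T_*(\tau)\le\tilde T(\tau)+c_0\int w\,\mathbf 1\{w>1/\epsilon_n\}\,d(\mu+\mu_0)\lesssim\epsilon_n .$$

Apply (3) with $J=J_B(\epsilon_n)\wedge J_{B+d/2}(n^{-1/2})$. Then $2^{-J\alpha}\le2^{JB}\epsilon_n+s_J$, so by (4),
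$$W_p^p(\mu,\mu_0)\lesssim\sum_{j\le J}2^{-jp}(2^{jB}\epsilon_n+s_j)\lesssim\Lambda_B(\epsilon_n)+\rho_n .$$
If also $\|\tau\|\lesssim\epsilon_n$, use (2) and $J=J_B(\epsilon_n)$ instead. This gives the bound $\Lambda_B(\epsilon_n)$ alone. ∎

## 4. Proof of Theorem 2

We prove a principle valid in general statistical models. It is related in aim to the generic prior constructions of [HRS], and to the conversion of Bayesian guarantees into frequentist ones in [XZ]. It rests on the following result.

**Ky Fan's inequality [Fan].** Let $\mathcal C$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $F:\mathcal C^2\to\mathbb R$ be lower semicontinuous in its first argument and quasi-concave in its second. Then some $x^*\in\mathcal C$ satisfies $\sup_yF(x^*,y)\le\sup_xF(x,x)$.

**Proposition 5.** *Let $\Theta$ be a compact metric space. Let $p_\theta(y)$ be jointly measurable probability densities, with $\theta\mapsto p_\theta$ continuous in $L^1$. Let $\ell:\Theta^2\to[0,\infty)$ be continuous. Suppose that a measurable $\Gamma\ge0$ satisfies*
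$$\ell(\theta,\theta')\le\Gamma(\theta,y)+\Gamma(\theta',y)\qquad\text{for all }\theta,\theta',y,$$
*and that $g(\theta)=E_\theta\Gamma(\theta,Y)$ is bounded. Then for every $\eta>0$ there is a prior $\Pi$ with full support such that*
$$E_\theta\int\ell(\theta,\theta')\,\Pi(d\theta'\mid Y)\le2g(\theta)+\eta\qquad\text{for every }\theta\in\Theta .$$

*Proof.* Let $\mathcal C$ be the set of priors with the weak topology. It is compact, convex and metrizable. Fix $\Pi_0\in\mathcal C$ with full support and $t\in(0,1/2)$, and write $\Pi^t=(1-t)\Pi+t\Pi_0$.

Let $m_0=\int p_\theta\,d\Pi_0$. The continuous function $\theta\mapsto P_\theta(m_0=0)$ has $\Pi_0$-integral zero, so it vanishes identically. Hence the risk of the posterior of $\Pi^t$,
$$\mathcal R(\Pi,\theta)=E_\theta\frac{\int\ell(\theta,\theta')p_{\theta'}(Y)\,\Pi^t(d\theta')}{\int p_{\theta'}(Y)\,\Pi^t(d\theta')},$$
is well defined for all $\Pi$ and $\theta$.

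Along a weakly convergent sequence of priors, the numerator and denominator converge in $L^1(dy)$, because they are integrals of continuous $L^1$-valued functions on a compact space. Their ratio is bounded by $\max\ell$ and converges in $P_\theta$-probability. So $\mathcal R(\cdot,\theta)$ is continuous. By dominated convergence,
$$F(\Pi,Q)=\int\{\mathcal R(\Pi,\theta)-2g(\theta)\}\,Q(d\theta)$$
is continuous in $\Pi$. It is affine in $Q$.

Draw $\theta\sim\Pi^t$, then $Y\sim p_\theta$, then $\theta'\sim\Pi^t(\cdot\mid Y)$. The pairs $(\theta,Y)$ and $(\theta',Y)$ have the same law. Thus $E\ell(\theta,\theta')\le2\int g\,d\Pi^t$, which says that $F(\Pi,\Pi^t)\le0$. Therefore
$$(1-t)F(\Pi,\Pi)\le-tF(\Pi,\Pi_0)\le2t\sup g .$$
Ky Fan's inequality gives $\Pi_*$ with $F(\Pi_*,\delta_\theta)\le4t\sup g$ for every $\theta$. The prior $\Pi_*^t$ has the required property when $t$ is small. ∎

We apply this with $\ell=W_p^p$ and $p_\mu=f_\mu^{\otimes n}$. In both settings $\Theta$ is compact for $W_p$. The map $\mu\mapsto p_\mu$ is continuous, by continuity of translations in $L^1$. Define
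$$J(\mu)=\min\{J\ge0:\ e_j(\mu)\le s_j\text{ for all }j\ge J\},\qquad S_J=\sum_{j\le J}2^{-jp}s_j .$$
Each $e_j$ is lower semicontinuous and at most $1+\|K\|$. Hence $J(\cdot)$ is measurable, and bounded for fixed $n$.

For any $\mu,\nu\in\Theta$ and any data, the triangle inequality through $\mathbb P_n$ gives
$$T_j(P_\mu-P_\nu)\le2C_0s_j+\zeta(\mu)+\zeta(\nu),\qquad T_*(P_\mu-P_\nu)\le\zeta(\mu)+\zeta(\nu).$$
Using (3) with $J=J(\mu)\vee J(\nu)$, we obtain
$$W_p^p(\mu,\nu)\le\Gamma(\mu,Y)+\Gamma(\nu,Y),\qquad\Gamma(\mu,Y):=C\{\zeta(\mu)+S_{J(\mu)}\}.$$
Since $S_J\ge n^{-1/2}$, Lemma 4 gives $E_\mu\Gamma(\mu,Y)\lesssim S_{J(\mu)}$. Proposition 5 with $\eta=1/n$ now provides a prior whose expected posterior loss is $O(S_{J(\mu_0)})$ at every $\mu_0\in\Theta$. Its construction does not involve $\alpha$ or $L$.

If $\mu_0\in\mathcal B^\alpha(L)$, then $J(\mu_0)\le J_{B+d/2}(n^{-1/2}/L)$, and (4) gives $S_{J(\mu_0)}\lesssim\rho_n$. The claim for the posterior mean follows from convexity of $W_p^p(\cdot,\mu_0)$. ∎

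## 5. Proof of Theorem 3

For a signed measure $\sigma$ supported in $[-2,2]^d$, put
$$\|\sigma\|_*^2=\sum_{\lambda\in\mathbb Z^d}\omega(\lambda)^2|\hat\sigma(\lambda)|^2,\qquad\omega(\lambda)=\prod_{i=1}^d(1+|\lambda_i|)^{-\beta}.$$

**Lemma 6.** *Assume (U). Let $I=[-1,-\frac12]$ and $I'=[0,1]$. In the two-sided case, $I=I'=[-1,1]$ is also allowed. If $\mu(I^d)\ge\frac12$ and $\nu-\mu$ is supported in $(I')^d$, then $D(\nu,\mu)\lesssim\|\nu-\mu\|_*^2$.*

*Proof.* Let $\underline\kappa(y)=\inf_{x\in I}\kappa(y-x)$. Since $f_\mu\ge\frac12\underline\kappa^{\otimes d}$, it suffices to prove, with $0/0=0$,
$$\int\frac{|k*\sigma|^2}{\underline\kappa^{\otimes d}}\lesssim\|\sigma\|_*^2.\tag{6}$$
First let $d=1$, and let $\sigma$ be a smooth complex function supported within distance $1/4$ of $I'$. Fix a smooth cutoff $\eta$ equal to $1$ on $[-2,2]$ and supported in $[-3,3]$.

On $|y|\le4$, the function $\underline\kappa$ is bounded away from zero wherever $\kappa*\sigma$ can be nonzero. Moreover,
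$$\|\kappa*\sigma\|_2\lesssim\|\sigma\|_{H^{-\beta}(\mathbb R)}\lesssim\|\sigma\|_* .$$
The first inequality is Plancherel's theorem. The second is dual to the boundedness of multiplication by $\eta$ from $H^\beta(\mathbb R)$ to $H^\beta(\mathbb R/2\pi\mathbb Z)$.

On $|y|>4$, the bound $|\kappa'|\le C_1\kappa$ gives $\kappa(y-x)\asymp\kappa(y)$ for $|x|\le3$. Every derivative of $x\mapsto\eta(x)\kappa(y-x)$ is therefore $O(\kappa(y))$. Parseval's identity gives $|\kappa*\sigma(y)|\lesssim\kappa(y)\|\sigma\|_*$. The integrand in (6) is then $O(\kappa(y)\|\sigma\|_*^2)$, which proves (6) for $d=1$.

For smooth $\sigma$ in dimension $d$, apply this inequality in one coordinate at a time, using Fubini's theorem. For measures, mollify and use Fatou's lemma. Mollification does not increase $\|\cdot\|_*$. ∎

**The hypotheses.** Fix a smooth probability density $g_*$ supported in $[-1,-\frac12]^d$. Fix an integer $m\ge\beta$ and a nonzero $b\in C_c^\infty(0,1)$, and put $\psi=(b^{(m)})^{\otimes d}$. After multiplying $b$ by a small constant, there is a probability density $\Phi\in C_c^\infty((0,1)^d)$ with $|\psi|\le\Phi$.

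For an integer $N\ge8$, $h=1/N$, and signs $\theta=(\theta_z)$ indexed by $z\in\{0,\dots,N-1\}^d$, let $\mu_\theta$ have density
$$\Big(1-\frac{h^\alpha}2\Big)g_*(x)+\frac{h^\alpha}2\sum_z(\Phi+\theta_z\psi)(x/h-z).$$
This is a probability measure on $[-1,1]^d$, so it lies in $\Theta$. All moments of $K$ of positive order vanish. Taylor's formula of a fixed order $l>\alpha$ therefore gives
$$e_j(\mu_\theta)\lesssim2^{-jl}+h^\alpha\min\{1,(2^jh)^{-l}\}\lesssim2^{-j\alpha}.$$
Thus $\mu_\theta\in\mathcal B^\alpha(L)$ for large $L$.

Write $\mu_\theta-\mu_{\theta'}=h^\alpha\Psi$, where $\Psi(x)=\sum_z\frac12(\theta_z-\theta_z')\psi(x/h-z)$.

**Divergence.** We have $\hat\Psi(\lambda)=0$ if some $\lambda_i=0$. For $\lambda_i\ne0$,
$$(1+|\lambda_i|)^{-2\beta}\le h^{2\beta}(1+|h\lambda_i|^{-2m}).$$
For $S\subset\{1,\dots,d\}$, define $\Psi_S$ by replacing $b^{(m)}$ with $b$ in the coordinates in $S$. Expanding the product over $i$ and using Parseval's identity gives
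$$\|\Psi\|_*^2\lesssim h^{2B}\sum_S\|\Psi_S\|_2^2\lesssim h^{2B}.$$
By Lemma 6,
$$D(\mu_\theta,\mu_{\theta'})\lesssim h^{2\alpha+2B}.\tag{7}$$

**Separation.** Suppose $\theta$ and $\theta'$ differ in at least $N^d/8$ places, so that $\|\Psi\|_2^2\gtrsim1$. The function $h\Psi$ has Lipschitz constant $O(1)$. It vanishes off $[0,1]^d$, a set of mass $h^\alpha/2$ under each measure. Hölder's inequality under an optimal coupling gives
$$h^{\alpha+1}\lesssim\int h\Psi\,d(\mu_\theta-\mu_{\theta'})\lesssim W_p(\mu_\theta,\mu_{\theta'})\,h^{\alpha(1-1/p)}.$$
Hence
$$W_p^p(\mu_\theta,\mu_{\theta'})\gtrsim h^{\alpha+p}.\tag{8}$$

We also use the densities $\nu_t=(\frac12+t)g_*+(\frac12-t)\Phi$ for $0\le t\le\frac14$, which lie in the same class. Since $|f_{\nu_t}-f_{\nu_0}|\le2tf_{\nu_0}$, and mass $t$ must move a distance at least $1/2$,
$$D(\nu_t,\nu_0)\le4t^2,\qquad W_p^p(\nu_t,\nu_0)\ge2^{-p}t.\tag{9}$$

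**Part (a).** The Varshamov–Gilbert lemma provides at least $2^{N^d/8}$ sign vectors that pairwise differ in at least $N^d/8$ places. Take $N=\lceil Cn^{1/(2\alpha+2B+d)}\rceil$ with $C$ large. By (7), the Kullback–Leibler divergences between the $n$-samples are at most a small multiple of $N^d$. Fano's inequality [Ts, Chapter 2] and (8) give the lower bound $n^{-(\alpha+p)/(2\alpha+2B+d)}$. Le Cam's two-point bound and (9), with $t\asymp n^{-1/2}$, give the lower bound $n^{-1/2}$. Theorem 2 supplies the upper bounds.

**Part (b).** If $B>p$, take $N=\lceil C\epsilon_n^{-1/(\alpha+B)}\rceil$, the truth $\mu_\theta$, and the point-mass prior at $\mu_{-\theta}$. If $B<p$, take the truth $\nu_{\epsilon_n/2}$ and the point-mass prior at $\nu_0$. By (1), (7) and (9), the hypotheses of Theorem 1 hold, and the support of the prior has zero entropy. By (8) and (9), the posterior loss is at least a multiple of $\Lambda_B(\epsilon_n)$. ∎

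## 6. Proof of Theorem 4

Put $a_N=\{N^{-1}\log^{d-1}(eN)\}^\beta$. The key step is approximation by few atoms. Its proof combines moment matching with the partial colouring idea from discrepancy theory (see [Ma]).

**Lemma 7.** *Let $\beta>1/2$ and $N\ge20$. For every probability measure $\mu_0$ on $[-1,1]^d$, there is a probability measure $\nu$ on $[-1,1]^d$ with at most $N$ atoms and $\|\mu_0-\nu\|_*\lesssim a_N$.*

*Proof.* Enumerate $\mathbb Z^d$ as $\lambda^1=0,\lambda^2,\dots$ in nonincreasing order of $\omega$. The number of $\lambda$ with $\prod_i(1+|\lambda_i|)\le T$ is $O(T\log^{d-1}(eT))$. Hence $\omega(\lambda^l)\lesssim a_l$. Since $2\beta>1$,
$$t_l:=\sum_{i>l}\omega(\lambda^i)^2\lesssim l\,a_l^2 .$$

Consider a probability measure $\nu=\sum_{i\le m}\pi_i\delta_{x_i}$ with $m>N$ atoms. Put $l=\lfloor m/20\rfloor$ and $S=\{i:\pi_i\le2/m\}$, so that $|S|\ge m/2$. For $\xi\in\mathbb R^S$ let
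$$\sigma_\xi=\sum_{i\in S}\xi_i\pi_i\delta_{x_i},\qquad Q(\xi)=\sum_{i>l}\omega(\lambda^i)^2|\hat\sigma_\xi(\lambda^i)|^2 .$$
The form $Q$ is positive semidefinite, with trace $t_l\sum_{i\in S}\pi_i^2\le2t_l/m$.

Let $V$ be the subspace of those $\xi$ that are orthogonal to the top $l$ eigenvectors of $Q$ and satisfy $\hat\sigma_\xi(\lambda^i)=0$ for $i\le l$. These are at most $3l$ real constraints, so $\dim V\ge7m/20$. For $\xi\in V\cap[-1,1]^S$,
$$\|\sigma_\xi\|_*^2=Q(\xi)\le\frac{2t_l}{ml}|\xi|^2\le\frac{2t_l}l\lesssim a_m^2 .$$

Choose an extreme point $\xi$ of $V\cap[-1,1]^S$. At least $\dim V$ of its coordinates equal $\pm1$. Replacing $\xi$ by $-\xi$ if necessary, at least $m/6$ of them equal $-1$. Since $\hat\sigma_\xi(0)=0$, the measure $\nu+\sigma_\xi$ is a probability measure. It has at most $5m/6$ atoms and lies within $O(a_m)$ of $\nu$.

Because $\sum_\lambda\omega(\lambda)^2<\infty$, weak convergence implies convergence in $\|\cdot\|_*$. We may thus start from a finitely supported measure within $a_N$ of $\mu_0$, and repeat the reduction until at most $N$ atoms remain. The numbers of atoms decrease geometrically, and $a_m\lesssim a_N(N/m)^{\beta/2}$ for $m\ge N$. The errors therefore sum to $O(a_N)$. ∎

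**Prior mass.** Fix $0<s<\min(1,\beta-\frac12)$. Then $\sum_\lambda\omega(\lambda)^2|\lambda|^{2s}<\infty$, so
$$\|\delta_x\|_*\lesssim1,\qquad\|\delta_x-\delta_y\|_*\lesssim|x-y|^s .$$
Partition $\mathcal X$ into congruent cubes of side $2N^{-b}$, where $b\ge\max(2,\beta/s)$ is a fixed integer. Take $\nu$ from Lemma 7. Let $A_1,\dots,A_{N'}$ be the cubes containing its atoms, so $N'\le N$, and let $A_0$ be the union of the other cubes. Put $\pi_i=\nu(A_i)$. For every $\mu\in\Theta$,
$$\|\mu-\nu\|_*\lesssim N^{-\beta}+\sum_{i=0}^{N'}|\mu(A_i)-\pi_i| .$$

Under $\Pi$, the vector $(\mu(A_i))_i$ has the law of $(G_i/\sum_jG_j)_i$, where the $G_i$ are independent gamma variables with shapes $H(A_i)\gtrsim N^{-bd}$. Put $t=N^{-\beta-1}$. On $[t,2]$, the density of $G_i$ is at least a constant times $H(A_i)\,t^{H(\mathcal X)}$. Each event $\{\pi_i+t\le G_i\le\pi_i+2t\}$ therefore has probability at least $N^{-C}$. On the intersection of these events, $\sum_i|\mu(A_i)-\pi_i|\lesssim N^{-\beta}$.

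Combining this with Lemma 7, Lemma 6 for $I=I'=[-1,1]$, and (1), we obtain
$$\inf_{\mu_0\in\Theta}\Pi\big(\mathcal K(\mu_0,Ca_N)\big)\ge e^{-CN\log N}.$$

**Conclusion.** Choose $N\asymp\{n(\log n)^{2\beta(d-1)-1}\}^{1/(2\beta+1)}$. Then $N\log N\asymp na_N^2$, so the prior mass condition of Theorem 1 holds with
$$\epsilon_n=Ca_N\asymp\big(\log^dn/n\big)^{\beta/(2\beta+1)}.$$
Take $\alpha=0$ and $L=1+\|K\|$, so that $\mathcal P_n=\Theta$ for large $n$. For $p\le B$ we have $\rho_n=n^{-p/(2B+d)}\lesssim\Lambda_B(\epsilon_n)$. Theorem 1 therefore gives the $W_p$ rate $\Lambda_B(\epsilon_n)^{1/p}$, which is the stated rate. The convergence is uniform in $\mu_0$, because Theorem 1 allows $\mu_0$ to depend on $n$. ∎

## References

- [BLRH] N. Bariletto, D. Le, A. Rinaldo, N. Ho. Convergence rates for latent mixing measures in infinite homoscedastic location-scale mixture models. arXiv:2605.06845 (2026).
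- [DFM] J. Dedecker, A. Fischer, B. Michel. Improved rates for Wasserstein deconvolution with ordinary smooth error in dimension one. *Electron. J. Stat.* 9 (2015).
- [Fan] K. Fan. A minimax inequality and applications. In *Inequalities III*, Academic Press (1972).
- [FG] N. Fournier, A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. *Probab. Theory Related Fields* 162 (2015).
- [GGV] S. Ghosal, J. K. Ghosh, A. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* 28 (2000).
- [GN] E. Giné, R. Nickl. Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. *Ann. Statist.* 39 (2011).
- [Gr] D. Griffeath. A maximal coupling for Markov chains. *Z. Wahrsch. Verw. Gebiete* 31 (1975).
- [GV] F. Gao, A. van der Vaart. Posterior contraction rates for deconvolution of Dirichlet–Laplace mixtures. *Electron. J. Stat.* 10 (2016).
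- [HRS] M. Hoffmann, J. Rousseau, J. Schmidt-Hieber. On adaptive posterior concentration rates. *Ann. Statist.* 43 (2015).
- [Ma] J. Matoušek. *Geometric Discrepancy*. Springer (1999).
- [RS21] J. Rousseau, C. Scricciolo. Wasserstein convergence in Bayesian deconvolution models. arXiv:2111.06846 (2021).
- [RS24] J. Rousseau, C. Scricciolo. Wasserstein convergence in Bayesian and frequentist deconvolution models. *Ann. Statist.* 52 (2024); arXiv:2309.15300.
- [S18] C. Scricciolo. Bayes and maximum likelihood for $L^1$-Wasserstein deconvolution of Laplace mixtures. *Stat. Methods Appl.* 27 (2018).
- [S26] C. Scricciolo. Adaptive minimax multivariate $L^1$-deconvolution: harmonic-mean rates under noise filtering, and a 1-Wasserstein equivalence. arXiv:2610.11760 (2026).
- [Ts] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer (2009).
- [XZ] Y. Xu, A. Zeevi. Bayesian design principles for frequentist sequential learning. *ICML* (2023).
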